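# A Short Proof of Soundness for Streett Supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Abate, Giacobbe and Roy that a Streett supermartingale certifies almost-sure acceptance of a Streett pair. From the certificate we construct one explicit product that has expectation at most 1 and tends to infinity on every violating trajectory. Fatou's lemma then gives the theorem. The proof uses no martingale convergence theorem, stopping time, truncation or fixed-point argument. It applies to arbitrary adapted processes on measurable state spaces, without integrability assumptions. It also never uses the bound on how much the certificate may increase, so it covers the generalised certificates of Kura and Unno.

**Keywords:** Probabilistic verification · ω-regular properties · Streett acceptance · Martingale theory

## 1 Introduction

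Probabilistic programs and randomly disturbed control systems often have infinitely many states, so their long-run behaviour cannot be checked by enumeration. Supermartingale certificates reduce such questions to inequalities about a single step of the system. A soundness theorem then turns these local inequalities into a statement about infinite trajectories.

Certificates of this kind were developed for termination [5] and for persistence and recurrence [6]. Abate, Giacobbe and Roy extended them to all ω-regular properties through Streett acceptance [3]. A Streett pair $(A,B)$ forbids the trajectories that are in $A$ infinitely often but in $B$ only finitely often. Their certificate is a nonnegative function $V$ whose expected one-step change is at most $-\epsilon$ on $A\setminus B$, at most $M$ on $B$, and at most $0$ elsewhere. Their main theorem [3, Theorem 2] states that the forbidden trajectories then have probability zero. It underlies later work on quantitative verification [4] and reinforcement learning [1].

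The difficulty is that $V$ is controlled only after the last visit to $B$, and one cannot tell at the time which visit is the last. The original proof leaves this to the Robbins & Siegmund convergence theorem [14]. Other arguments restart the analysis at every candidate for the last visit, or use the theory of Markov chains (Sect. 3).

We avoid the difficulty with a betting argument in the style of Ville [16]. Consider an asset whose price is $1+V$, plus $\epsilon$ for each past visit to $A$. Outside $B$, this price does not rise in expectation. A gambler starts with one unit, holds cash while the process is in $B$, and otherwise invests everything in the asset. Her expected wealth never exceeds 1. On a forbidden trajectory, however, she eventually holds the asset forever, and its price tends to infinity. Such trajectories therefore have probability zero.

The contribution has two parts.

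- **Proof.** We prove the theorem of [3] using only Fatou's lemma and the basic rules of conditional expectation. The whole argument is the two paragraphs of Appendix A.1.
- **Scope.** The same argument needs no hypothesis on $B$ and no Markov property. It thus establishes soundness for the original certificate [3] and for its generalisation [10] at once. We claim novelty only for the proof.

## 2 Streett Supermartingales

Fix a probability space with a filtration $\{\mathcal F_t\}$, and an adapted process $\{X_t\}$ with values in a measurable space $(S,\Sigma)$. All functions on $S$ are assumed measurable, and $\mathbf 1_A$ is the indicator function of $A$.

We use two textbook facts about random variables with values in $[0,\infty]$, with the convention $0\cdot\infty=0$. Neither requires integrability [11, Chapters 2 and 11].

- **Conditional expectation.** The map $Y\mapsto E[Y\mid\mathcal F_t]$ is additive and preserves expectations. If $H\ge0$ is $\mathcal F_t$-measurable, then $E[H\mid\mathcal F_t]=H$ and $E[HY\mid\mathcal F_t]=H\,E[Y\mid\mathcal F_t]$ almost surely.
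- **Fatou's lemma.** $E[\liminf_t Y_t]\le\liminf_t E[Y_t]$.

A *Streett pair* is a pair $(A,B)$ of sets in $\Sigma$. An outcome *violates* the pair if $X_t\in A$ for infinitely many $t$ and $X_t\in B$ for only finitely many $t$, and *satisfies* it otherwise. Following [3], a function $V\colon S\to\mathbb R_{\ge0}$ is a *Streett supermartingale* for $(A,B)$ if there are constants $\epsilon,M>0$ such that, for every $t\in\mathbb N$, almost surely

$$
E[V(X_{t+1})\mid\mathcal F_t]\le V(X_t)-\epsilon\cdot\mathbf 1_{A\setminus B}(X_t)+M\cdot\mathbf 1_B(X_t). \tag{1}
$$

We need this inequality only outside $B$, where the last term vanishes and $\mathbf 1_{A\setminus B}=\mathbf 1_A$. The following statement therefore contains [3, Theorem 2].

**Theorem 1 (Streett Supermartingales).** *Let $(A,B)$ be a Streett pair, $V\colon S\to\mathbb R_{\ge0}$ and $\epsilon>0$. Suppose that, for every $t\in\mathbb N$,*

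$$
E[V(X_{t+1})\mid\mathcal F_t]\le V(X_t)-\epsilon\cdot\mathbf 1_A(X_t)\quad\text{almost surely on }\{X_t\notin B\}, \tag{2}
$$

*as is the case for every Streett supermartingale. Then*

$$
\Pr\left(\sum_{t=0}^\infty\mathbf 1_A(X_t)<\infty\ \lor\ \sum_{t=0}^\infty\mathbf 1_B(X_t)=\infty\right)=1. \tag{3}
$$

The proof (Appendix A.1) works with the price $R_t$ and the wealth $Z_t$ described in the introduction:

$$
R_t=1+V(X_t)+\epsilon\sum_{s<t}\mathbf 1_A(X_s),
\qquad
Z_t=\prod_{s<t,\ X_s\notin B}\frac{R_{s+1}}{R_s}. \tag{4}
$$

Each factor of $Z_t$ has conditional expectation at most 1, and the factors telescope once the visits to $B$ have ended.

**Example 1.** Consider a walk on $\mathbb N$ started at 1. From $x>0$ it moves up by one with probability $1/4$ and down by one otherwise. From 0 it jumps to $j\ge1$ with probability $1/(j(j+1))$. Let $A=\{x\mid x>0\}$ and $B=\{0\}$. The function $V(x)=2x$ satisfies (2) with $\epsilon=1$. It satisfies (1) for no $M$, because the jump has infinite mean. One trajectory begins as follows.

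| $t$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $X_t$ | 1 | 0 | 5 | 6 | 7 |
| $R_t$ | 3 | 2 | 12 | 15 | 18 |
| $Z_t$ | 1 | 2/3 | 2/3 | 5/6 | 1 |

The product skips the jump of the price from 2 to 12. From time 2 until the next visit to $B$, we have $Z_t=R_t/18$.

The example also shows why we use ratios. The sum of the differences $R_{s+1}-R_s$ over the same steps is a random walk with increments $+3$ and $-1$. It is unbounded below, so Fatou's lemma does not apply to it. The product stays positive however often the price is replenished in $B$. ∎

In applications, $\{X_t\}$ is a time-homogeneous Markov process with a transition kernel $T$, so that $\Pr(X_{t+1}\in C\mid\mathcal F_t)=T(X_t,C)$ for all $C\in\Sigma$. Writing $\operatorname{Post}V(s)=\int V(s')\,T(s,\mathrm ds')$, we then have $E[V(X_{t+1})\mid\mathcal F_t]=\operatorname{Post}V(X_t)$. The drift needs to be checked only on an invariant set, as in [3, Theorem 3].

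**Theorem 2 (Supporting Invariants).** *Let $\{X_t\}$ be a Markov process with kernel $T$ and initial state $s_0$, and let $(A,B)$ be a Streett pair. Let $I\in\Sigma$, let $\epsilon>0$, and let $V\colon I\to\mathbb R_{\ge0}$ be extended by zero to $S$. Suppose that*

$$
s_0\in I,\qquad \forall s\in I\colon\ T(s,I)=1, \tag{5}
$$

$$
\forall s\in I\setminus B\colon\ \operatorname{Post}V(s)\le V(s)-\epsilon\cdot\mathbf 1_A(s). \tag{6}
$$

*Then (2) and (3) hold. If also $\operatorname{Post}V\le V+M$ on $I\cap B$ for some $M>0$, then $V$ is a Streett supermartingale for $(A,B)$.*

Finally, conditions with several pairs are treated one pair at a time, as in [3, Theorem 4].

**Theorem 3.** *Suppose that each of the Streett pairs $(A_1,B_1),\dots,(A_k,B_k)$ admits a function and a constant as in Theorem 1. Then, almost surely, $\{X_t\}$ satisfies all $k$ pairs.*

## 3 Related Work

The proof in [3] applies the Robbins & Siegmund theorem [14] to (1) and then compares the numbers of visits to $A$, $A\setminus B$ and $B$. The work is done inside that theorem. Its standard proof compensates the process, stops it before the accumulated increases exceed a given level, applies the supermartingale convergence theorem, and lets the level grow (see [12] for a recent account). Our argument needs neither the stopping nor the convergence theorem.

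The closest work is by Kura and Unno [10], who showed for Markov chains that the constraint on $B$ can be dropped and that this gives a strictly stronger certificate. They characterise the expected number of visits to $A$ before $B$ as a least fixed point and bound it by Park induction. They then prove that almost-sure finiteness of this count from every state is equivalent to almost-sure Streett acceptance from every state. Their route also yields completeness for positive recurrence. For soundness alone, the product (4) replaces all of these steps.

For general processes, the most direct alternative we know adapts Foster's classical argument [7]. One fixes a time $n$ and a level $\ell$, restricts to $\{V(X_n)\le\ell\}$ to secure integrability, and stops at the first visit to $B$ from time $n$ on. Summing the drift inequalities bounds the expected number of intervening visits to $A$ by $\ell/\epsilon$, and a union over $n$ and $\ell$ finishes the proof. In (4) there is no stopping time and neither parameter is needed. The product starts at 1, so it is automatically integrable, and it diverges on a violating trajectory whenever the last visit to $B$ occurs.

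Other recent results enlarge the class of certificates. Abate, Giacobbe, Ichtchenko and Roy [2] obtain complete rules for countable Markov chains through a decomposition based on Orey's theorem. Takisaka, Qing and Zhang [15] allow certificates to take negative values, under assumptions on the sampling distributions. We do not reprove these extensions.

The ingredients of our proof are classical. Showing that an event is null by exhibiting a nonnegative wealth process that diverges on it is Ville's method [16] (see [13]). That a gambler gains no advantage by sitting out rounds chosen from the past is the principle of optional skipping [9]. Adding the accumulated decrease back to $V$ is the usual compensation step in drift arguments [7, 14]. Betting processes have also been used to test at runtime whether a certificate's conditions hold [8]. To our knowledge, the product (4) has not been used before to prove soundness for Streett conditions.

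## 4 Conclusion

The soundness of Streett supermartingales follows from Fatou's lemma applied to one product, which has expectation at most 1 and diverges on every violating trajectory. The proof holds for arbitrary adapted processes and requires nothing of the certificate at visits to $B$. Since it uses only basic integration theory, it may be convenient for teaching and for formalisation in proof assistants.

## A Detailed Proofs

### A.1 Proof of Theorem 1

The processes

$$
R_t=1+V(X_t)+\epsilon\sum_{s<t}\mathbf 1_A(X_s),
\qquad
Z_t=\prod_{s<t,\ X_s\notin B}\frac{R_{s+1}}{R_s}
$$

are adapted, positive and finite, and $Z_0=1$. Adding $1+\epsilon\sum_{s\le t}\mathbf 1_A(X_s)$ to both sides of (2) gives $E[R_{t+1}\mid\mathcal F_t]\le R_t$ almost surely on $\{X_t\notin B\}$. Hence, almost surely,

$$
E[Z_{t+1}\mid\mathcal F_t]
=\mathbf 1_B(X_t)\,Z_t+\mathbf 1_{S\setminus B}(X_t)\,\frac{Z_t}{R_t}\,E[R_{t+1}\mid\mathcal F_t]\le Z_t .
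$$

So $E[Z_t]\le1$ for all $t$. By Fatou's lemma $E[\liminf_t Z_t]\le1$, and therefore $\Pr(Z_t\to\infty)=0$.

Now take an outcome that violates $(A,B)$. It visits $B$ finitely often, so there is an $n$ with $X_t\notin B$ for all $t\ge n$, and the product telescopes to $Z_t=(Z_n/R_n)\,R_t$ for $t\ge n$. It visits $A$ infinitely often and $V\ge0$, so $R_t\to\infty$. Thus $Z_t\to\infty$ on every violating outcome, which proves (3). ∎

### A.2 Proof of Theorem 2

By (5), $\Pr(X_0\in I)=1$ and $\Pr(X_{t+1}\in I)=E[T(X_t,I)]\ge\Pr(X_t\in I)$. So $X_t\in I$ almost surely for every $t$. Evaluating (6) at $s=X_t$ gives (2), and Theorem 1 gives (3). Evaluating the additional bound at $s=X_t$ gives (1) on the remaining event $\{X_t\in B\}$. ∎

### A.3 Proof of Theorem 3

By Theorem 1, each pair is violated only on a null event, and the union of these $k$ events is null. ∎
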